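\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dep}{\operatorname{dep}}

\begin{document}

\title[Accessibility without periodic points]{A Short Proof of Accessibility in the Absence of Periodic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Ures proved that a partially hyperbolic diffeomorphism of a closed 3-manifold with no periodic points is accessible unless the fundamental group is virtually solvable. We give a short and elementary proof. By examining the unstable arcs that grow most slowly, we show that the leaves of an invariant $su$-lamination have global product structure. Solvability then follows from H\"older's theorem on free actions on the line. On the way we reprove their theorem on unique integrability of the center bundle, in every dimension.
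\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the restrictions that a failure of accessibility places on the ambient manifold. A diffeomorphism $f$ of a closed manifold $M$ is \emph{partially hyperbolic} if $Df$ preserves a splitting $TM=E^s\oplus E^c\oplus E^u$ into a contracted, an intermediate and an expanded bundle (see Section~\ref{PH}). It is \emph{accessible} if one can travel between any two points along finitely many arcs of stable and unstable leaves.

The notion goes back to Brin and Pesin \cite{BP74}. When $\dim E^c=1$, accessibility is open \cite{Did03} and dense \cite{HHU08a,BHHTU08}, and one would like to describe the exceptions. Hertz, Hertz and Ures \cite{HHU08b} began this program in dimension three. The expected answer is formulated in \cite{FU26} as follows.

\begin{conj}\label{conj}
On a closed 3-manifold whose fundamental group is not virtually solvable, every partially hyperbolic diffeomorphism is accessible.
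\end{conj}

Most progress has required recurrence. When every point is non-wandering, the conjecture was proved for certain isotopy classes on Seifert manifolds \cite{HaHU20}, for hyperbolic manifolds \cite{FP22}, and for maps with no periodic points \cite{FU24}. Fenley and Potrie \cite{FP25} obtained the volume-preserving case from their classification of chain-transitive systems. Without recurrence, the conjecture is known for discretized Anosov flows \cite{FP22} and for collapsed Anosov flows \cite{FU26}. The latter result would give the full conjecture when combined with an extension of the classification announced in \cite{FP25}.

Our purpose is to give a short proof of the following theorem of Feng and Ures, which also needs no recurrence.

\begin{thm}[{\cite[Theorem 1.2]{FU25}}]\label{accessible}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed 3-manifold $M$, with no periodic points. If $f$ is not accessible, then $\pi_1(M)$ is virtually solvable.
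\end{thm}

The first step of the argument works in any dimension and recovers their integrability theorem.

\begin{thm}[{\cite[Theorem 1.5]{FU25}}]\label{integrability}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed manifold, with $\dim E^c=1$ and no periodic points. If $f$ is not accessible, then $E^c$ is uniquely integrable and $f$ is dynamically coherent.
\end{thm}

Like \cite{FU25}, we start from a lamination $\Lambda$ by non-open accessibility classes. The proof there treats compact leaves through the classification of Anosov tori, and cuts the complement of $\Lambda$ into guts and interstitial regions. It then uses Gromov hyperbolicity of the leaves, the Rosenberg--Gabai theorem, and the study of stable leaves at infinity from \cite[Sections 4 and 5]{FU24}. None of these is needed here, and compact leaves are not a separate case. Apart from textbook material, we quote only two local facts, Propositions~\ref{gamma} and~\ref{discs}.

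The main new step is Lemma~\ref{strip}. Among the unstable arcs of length $\ell$ in $\Lambda$, choose one whose $n$-th iterate is shortest. Sliding it along stable leaves changes the length of that iterate very little, so it can never produce an arc of length $3\ell$. As $n\to\infty$ we obtain an infinite product strip in a leaf, and such strips force global product structure. Any holonomy of $\Lambda$ is then a stable holonomy followed by an unstable one, and a closing argument shows that neither can contract. Two applications of H\"older's theorem finish the proof.

Several ideas come from earlier work. Lemma~\ref{short} adapts the argument of \cite[Lemma 3.5]{FU25}, and its use for integrability and completeness follows \cite{HHU07,HaHU20,FU25}. Propositions~\ref{complete} and~\ref{cover} give shorter proofs of facts found in \cite[Section 3]{FU24} and \cite[Section 4]{FU25}. Lemma~\ref{strip} is an elementary substitute for the holonomy-invariant measures on unstable leaves used by Hiraide \cite{Hir01} and by Ben Ovadia and DeWitt \cite{BD24}. The free stable rays in Proposition~\ref{GPS} are borrowed from Newhouse \cite{New70}, and that proposition parallels the fact that an Anosov flow with a product region is a suspension \cite{Fen98}. Lemma~\ref{neutral} is a weak form of the topological neutrality that Bonatti and Zhang \cite{BZ20} also combine with H\"older's theorem.

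Section~\ref{Preliminaries} collects the background and a closing lemma. Theorem~\ref{integrability} is proved in Section~\ref{center}, and Theorem~\ref{accessible} in Section~\ref{access}.

\section{Preliminaries}\label{Preliminaries}

\subsection{Partial hyperbolicity}\label{PH}

Let $M$ be a closed connected manifold. Partial hyperbolicity of $f$ means that there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles and a Riemannian metric such that
\[
\|Df\,v^s\|<\min\{1,\|Df\,v^c\|\},\qquad \max\{1,\|Df\,v^c\|\}<\|Df\,v^u\|
\]
for all unit vectors $v^s,v^c,v^u$ of the three bundles at a common point. The bundles $E^s$ and $E^u$ integrate uniquely to invariant foliations $W^s$ and $W^u$, whose leaves are homeomorphic to Euclidean spaces \cite{BP74,HPS77}. We write $W^s_r(S)$ and $W^u_r(S)$ for the unions of the leafwise balls of radius $r$ centered at points of $S$.

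\emph{Throughout the paper, $\dim E^c=1$, and $f$ has no periodic points and is not accessible.} These hypotheses pass to finite covers and iterates, and the conclusions of both theorems descend. So we assume that the three bundles are oriented and that $f$ preserves the orientations.

A \emph{center arc} is an immersed $C^1$ arc tangent to $E^c$. By Peano's theorem, center arcs pass through every point and can be prolonged indefinitely. We call the positive direction of $E^c$ \emph{upward}, and write $|I|$ for the length of an arc $I$.

The \emph{accessibility class} of a point is the set of points that can be reached from it along stable and unstable arcs. Let $\Gamma(f)$ be the union of the classes that are not open. It is nonempty because $M$ is connected.

\begin{prop}[{\cite[Proposition A.3]{HHU08a}}]\label{gamma}
The set $\Gamma(f)$ is compact and invariant. Its accessibility classes are the leaves of a lamination, and they are $C^1$ and tangent to $E^s\oplus E^u$.
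\end{prop}

\begin{prop}[\cite{BBI04}; see also {\cite[Proposition 3.1]{Gog11}}]\label{discs}
If $r>0$ is small and $I$ is an open center arc of length at most $r$, then $W^s_r(I)$ and $W^u_r(I)$ are $C^1$ discs tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$, respectively.
\end{prop}

\subsection{Laminations}

Let $d_{su}$ be the distance along the leaves of $\Gamma(f)$. Inside these leaves, $W^s$ and $W^u$ have uniform local product structure. Hence there are $\epsilon_0>0$ and $K\geq1$ such that, whenever $d_{su}(x,y)<\epsilon_0$, sliding along local stable leaves defines a continuous map $W^u_{\epsilon_0}(y)\to W^u_{K\epsilon_0}(x)$ of closed balls. Passing to a further iterate, we assume that $Df$ expands $E^u$ by a factor of at least $K$. The Anosov closing lemma then takes the following form.

\begin{lem}\label{closing}
There are no points $x_0,\dots,x_m=x_0$ of $\Gamma(f)$, with $m\geq1$, and integers $n_i\geq1$ such that $d_{su}(f^{n_i}x_i,x_{i+1})<\epsilon_0$ for $0\leq i<m$.
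\end{lem}

\begin{proof}
Sliding to $W^u(f^{n_i}x_i)$ and applying $f^{-n_i}$ would give continuous maps $W^u_{\epsilon_0}(x_{i+1})\to W^u_{\epsilon_0}(x_i)$. By Brouwer's theorem their composition has a fixed point $w$. Then $f^{n_0+\dots+n_{m-1}}$ maps the complete leaf $W^s(w)$ to itself as a contraction, and $f$ has a periodic point.
\end{proof}

Reversing the chain gives the same statement for $f^{-1}$.

Fix $r$ as in Proposition~\ref{discs}, so small that each ball of radius $10r$ lies in a chart where the three bundles are nearly constant and $\Gamma(f)$ consists of disjoint graphs of $d_{su}$-diameter less than $\epsilon_0$. These graphs are the \emph{plaques}. They are ordered vertically, and short center arcs cross them in that order. We shall often use two facts. The first is Lemma~\ref{closing} with $m=1$, and the second is uniform transversality.
\begin{itemize}
\item[(P1)] Two different iterates of a point of $\Gamma(f)$ never lie in one plaque.
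\item[(P2)] Let $\delta>0$. If $x\in M$ is close enough to $y\in\Gamma(f)$, depending only on $\delta$, and lies below the plaque of $y$, then every upward center arc of length $\delta$ from $x$ meets that plaque. The same holds with the directions reversed.
\end{itemize}

By Zorn's lemma, choose $\Lambda$ minimal among the nonempty compact $f$-invariant unions of leaves of $\Gamma(f)$.

\begin{lem}\label{minimal}
For each leaf $L$ of $\Lambda$, the set $\bigcup_{m\in\Z}f^m(L)$ is dense in $\Lambda$. Every neighborhood of a point of $\Lambda$ meets infinitely many plaques of $\Lambda$.
\end{lem}

\begin{proof}
The first assertion is minimality. The points with the second property form a compact invariant union of leaves. By (P1) it contains $\omega(x)$ for each $x\in\Lambda$, so it equals $\Lambda$.
\end{proof}

Finally, we recall two classical results. By the Poincar\'e--Bendixson theorem, the leaves of a foliation of the plane are properly embedded lines, and each meets a leaf of a transverse foliation at most once \cite{HR57}. \emph{H\"older's theorem} says that a group acting freely on $\R$ by homeomorphisms is abelian; see \cite{Ghy01}.

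\section{Central integrability}\label{center}

In this section the dimension of $M$ is arbitrary.

\subsection{Iterates of center arcs}

We first show that all orbits approach $\Lambda$. This is all we need to know about its complement.

\begin{lem}\label{approach}
For every $x\in M$, we have $d(f^nx,\Lambda)\to0$ as $n\to\pm\infty$.
\end{lem}

\begin{proof}
Let $N$ be the union of all center arcs that meet $\Lambda$. It is invariant and contains a neighborhood of $\Lambda$. A point $x\in N\setminus\Lambda$ is joined to some $y\in\Lambda$ by a center arc $I$ that meets $\Lambda$ only at $y$. Say $I$ leaves $y$ upward. Suppose $|f^nI|\geq\delta>0$ for infinitely many $n\in\Z$. Two of the corresponding points $f^ny$ are as close as we wish, and they lie in different plaques by (P1). By (P2), the arc leaving the lower point meets the plaque of the upper one, contrary to the choice of $I$. So $|f^nI|\to0$ as $n\to\pm\infty$.

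It follows that $N$ is exactly the set of points whose forward orbit tends to $\Lambda$, and also the set of points whose backward orbit does. Thus $N$ is saturated by stable and unstable leaves. Each $x\in N$ is the midpoint of a center arc $I\subset N$ of length $r$. By Proposition~\ref{discs}, the set $W^u_r(W^s_r(I))\subset N$ contains a ball about $x$ of radius independent of $x$. Hence $N$ is open and closed, and $N=M$.
\end{proof}

\begin{lem}\label{short}
Let $I$ be a center arc with endpoint $x$, and let $\delta>0$. There is a nondegenerate subarc $I'$ with endpoint $x$ such that $|f^nI'|<\delta$ for infinitely many $n>0$. The same holds for $n<0$.
\end{lem}

\begin{proof}
By symmetry we treat $n>0$, with $I$ leaving $x$ upward, and we may take $\delta<r$. Suppose that every $I'$ satisfies $|f^nI'|\geq\delta$ for all large $n$.

By Lemma~\ref{approach}, $\omega(x)\subset\Lambda$. By (P1), an orbit in $\omega(x)$ contains two arbitrarily close points $z^-,z^+$, with $z^-$ below the plaque of $z^+$. By (P2), they have small neighborhoods $V^-,V^+$ such that every upward center arc of length $\delta$ starting in $V^-$ meets the plaque of every point of $V^+\cap\Lambda$.

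Choose $a$ with $f^ax\in V^+$, then $I'$ with $f^aI'\subset V^+$, and then $b>a$ with $f^bx\in V^-$ and $|f^bI'|\geq\delta$. Let $C$ be the initial subarc of $f^bI'$ of length $\delta$. It meets the plaque of $z^+$, so $C\cap\Lambda$ is nonempty and compact. Send $w\in C\cap\Lambda$ to the point where the plaque of $f^{a-b}w\in V^+\cap\Lambda$ meets $C$. This is an increasing self-map of a compact subset of an interval, so it has a fixed point. That contradicts (P1).
\end{proof}

\subsection{Unique integrability}

\begin{proof}[Proof of Theorem~\ref{integrability}]
Let $I_1,I_2$ be short center arcs leaving $x$ in the same direction, and prolong them slightly behind $x$. The discs $W^u_r(I_1)$ and $W^s_r(I_2)$ meet transversally, near $x$, in a center arc $I_3$. We show that $I_3$ and $I_1$ have a common initial segment. The same argument for $f^{-1}$ applies to $I_3$ and $I_2$.

Sliding along unstable leaves gives a homeomorphism $h$ from an initial segment of $I_1$ onto one of $I_3$, with $h(x)=x$. Apply Lemma~\ref{short} to this segment with $\delta$ much smaller than $r$, and take $n>0$ with $|f^nI'|<\delta$. For $p\in I'$, let $D(p)$ be the unstable distance from $f^np$ to $f^nh(p)$. This function is continuous and vanishes at $x$.

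Suppose $D\leq r$ between $x$ and $p$. Then, inside one chart, $f^nh(p)$ is reached from $f^nx$ in two ways: by a center arc, and by a center arc shorter than $\delta$ followed by an unstable path of length $D(p)$. Since $E^c$ and $E^u$ are transverse and nearly constant in the chart, $D(p)=O(\delta)<r/2$. By continuity, $D<r/2$ on all of $I'$. As $n$ can be arbitrarily large, $h$ is the identity on $I'$.

So $E^c$ is uniquely integrable. By Peano's theorem and uniqueness, each disc $W^s_r(I)$ is locally saturated by center curves as well as by stable leaves. Two such discs therefore agree near any common point, and they are the plaques of an invariant center-stable foliation. The center-unstable foliation is obtained in the same way.
\end{proof}

We write $\phi_t$ for the continuous flow that moves upward along $E^c$ at unit speed.

\section{Accessibility}\label{access}

From now on $\dim M=3$. Let $\psi^s_t$ and $\psi^u_t$ be the unit-speed flows along $E^s$ and $E^u$. Neither has a closed orbit.

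\subsection{Completeness of the center-stable foliation}

A \emph{$cs$-rectangle} is a continuous map $R:[0,1]^2\to M$ such that each $R(\cdot,v)$ parametrizes a center arc and each $R(t,\cdot)$ is a path in a stable leaf. We define \emph{$cu$-rectangles} in the same way. The next statement is completeness in the sense of \cite{BW05}.

\begin{prop}\label{complete}
Any compact center arc and any stable path starting on it span a $cs$-rectangle. The same holds for unstable paths and $cu$-rectangles.
\end{prop}

\begin{proof}
For some $\delta>0$ this is true when the arc and the path are both smaller than $\delta$, since they then lie in a center-stable plaque. Call a center arc \emph{good} if it spans a rectangle with every stable path starting on it. The arc $I'$ given by Lemma~\ref{short} is good: a suitable $f^n$ makes both $I'$ and the given path smaller than $\delta$, and we pull back the resulting rectangle. So every point has a good arc on each side. Subarcs and concatenations of good arcs are good, and the result follows by compactness. For unstable paths use $f^{-1}$.
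\end{proof}

Let $L$ be a leaf of $\Lambda$ and let $P$ be its universal cover. It carries two transverse foliations, so it is a plane. We write $s(p)$ and $u(p)$ for the stable and unstable leaves through $p\in P$, and $\bar p$ for the image of $p$ in $L$.

\begin{prop}\label{cover}
The map $\Phi:P\times\R\to M$, $\Phi(p,t)=\phi_t(\bar p)$, is the universal covering. The projection $\pi:P\times\R\to P$ maps each lifted stable or unstable leaf homeomorphically onto a leaf of the corresponding foliation of $P$, preserving orientation. It maps each leaf of the lifted lamination $\widetilde\Lambda$ homeomorphically onto $P$.
\end{prop}

\begin{proof}
Since $\phi$ is transverse to $L$, the map $\Phi$ is a local homeomorphism, and center arcs clearly lift. Let $\sigma$ be a stable path starting at $\Phi(p,t)$. With the center arc from $\bar p$ to $\Phi(p,t)$ it spans a $cs$-rectangle. Hence $\sigma(v)=\phi_{t(v)}(\sigma'(v))$, where $t(v)$ is continuous and $\sigma'$ is a stable path in $L$ starting at $\bar p$. Lifting $\sigma'$ to $P$ gives a lift of $\sigma$. Unstable paths lift in the same way, so all three flows lift to complete continuous flows on $P\times\R$.

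For $x\in M$, the map $(a,b,c)\mapsto\phi_c\psi^u_b\psi^s_a(x)$ is a homeomorphism from a small cube onto a neighborhood $O$ of $x$. The same formula with the lifted flows gives a section of $\Phi$ over $O$ through each point of $\Phi^{-1}(x)$. Running the flows backward shows that these sections fill $\Phi^{-1}(O)$. Thus $\Phi$ is a covering.

The formula for $\sigma$ shows that $\pi$ maps each stable leaf into a stable leaf of $P$, by an orientation-preserving local homeomorphism. Rectangles spanned by stable paths in $L$ show that this map is onto. The same holds for unstable leaves. Finally, $P\times\{0\}$ is a leaf of $\widetilde\Lambda$ that meets each lifted center leaf exactly once. Since $L$ was arbitrary and deck transformations permute its lifts transitively, every leaf of $\widetilde\Lambda$ has this property.
\end{proof}

In particular, deck transformations and lifts of $f$ act on $P$ and preserve its two foliations.

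\subsection{Global product structure}

The next lemma uses only the hyperbolicity of $f$ along the compact lamination $\Lambda$.

\begin{lem}\label{strip}
For every $\ell>0$ there is an unstable arc $J$ of length $\ell$, in a leaf $F$ of $\widetilde\Lambda$, such that all stable leaves through $J$ meet the same unstable leaves of $F$.
\end{lem}

\begin{proof}
Unstable arcs of small diameter are nearly straight. Cutting a long arc into short pieces, we find $\eta>0$ with the following property: if a homeomorphism between unstable arcs moves each point by less than $\eta$, and the first arc has length at least $1$, then the second is at most twice as long as the first.

For $n\geq1$, put
\[
b_n=\min\{|f^nJ| : J\subset\Lambda\text{ is an unstable arc of length }\ell\},
\]
and let $J_n$ attain the minimum. Along a subsequence, $J_n$ converges to an unstable arc of length $\ell$. Let $J$ be a lift of this arc, $F$ its leaf in $\widetilde\Lambda$, and $S_0,S_1$ the stable leaves through its endpoints. Say that an unstable leaf of $F$ is \emph{crossing} if it meets both $S_0$ and $S_1$. Since leaves separate the plane $F$, a crossing leaf meets every stable leaf through $J$.

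Let $J'$ be the arc of a crossing leaf between $S_0$ and $S_1$. We claim that
\begin{equation}\label{bound}
|J'|\leq3\ell.
\end{equation}
Sliding $J$ onto $J'$ along stable leaves sweeps out a compact rectangle. Covering it by finitely many product boxes, we see that it persists in nearby leaves of $\Lambda$. So for large $n$ in the subsequence, $J_n$ slides onto an unstable arc $J_n'\subset\Lambda$ along stable arcs of length bounded independently of $n$, and $|J_n'|\to|J'|$. For large $n$, the images of these stable arcs under $f^n$ are shorter than $\eta$, and $b_n\geq1$. Hence $|f^nJ_n'|\leq2b_n$. By the definition of $b_n$, the arc $J_n'$ cannot contain three non-overlapping arcs of length $\ell$. This proves \eqref{bound}.

Now let $S$ be a stable leaf through $J$. The points of $S$ whose unstable leaf is crossing form a nonempty open subset of $S$. This subset is also closed. Indeed, if such points converge to $q\in S$, then by \eqref{bound} a subsequence of the corresponding arcs $J'$ converges to an unstable arc through $q$. Its endpoints lie in $S_0$ and $S_1$, because these leaves are closed in $F$. Thus the unstable leaves that meet $S$ are exactly the crossing ones.
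\end{proof}

\begin{prop}\label{GPS}
In $P$, and hence in each leaf of $\widetilde\Lambda$, every stable leaf meets every unstable leaf.
\end{prop}

\begin{proof}
Let $U$ be the set of $p\in P$ such that all stable leaves through some neighborhood of $p$ meet the same unstable leaves. Since $P$ is connected, it suffices to prove $U=P$. The set $U$ is open, is saturated by stable leaves, and is preserved by deck transformations and lifts of $f$. So $\pi^{-1}(U)$ is the lift of an open $f$-invariant set $V\subset M$ saturated by center-stable leaves. Put
\[
A=\{x\in M: W^u(x)\subset V\}.
\]
This set is $f$-invariant. It is saturated by center-unstable leaves, because its lift is the preimage under $\pi$ of a union of unstable leaves.

Suppose $x_k\to x$ and $W^u_{R_k}(x_k)\subset V$, with $R_k\to\infty$. Then $x\in A$. Otherwise $W^u(x)$ crosses a center-stable plaque disjoint from $V$, and so does $W^u_{R_k}(x_k)$ for large $k$. This shows that $A$ is closed. It also shows that $A$ is nonempty, since $V$ contains arbitrarily long unstable arcs by Lemma~\ref{strip}. If $A$ is saturated by stable leaves, it is open as well, so $A=M$ and $U=P$.

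Suppose it is not. Then some stable arc meets $A$ only at an endpoint $y$. Reversing the orientation of $E^s$ if necessary, assume the arc leaves $y$ in the positive direction. Consider the points with a free positive stable ray,
\[
B=\{x\in A:\psi^s_t(x)\notin A\text{ for all }t>0\}.
\]
This set has three properties.

\emph{It is compact and nonempty.} If $z\in A\setminus B$, then $\psi^s_T(z)\in A$ for some $T>0$. The positive stable ray of any point near $z$ crosses the center-unstable plaque of $\psi^s_T(z)$, and so meets $A$ at a time close to $T$. Hence $B$ is closed. Moreover, the points $f^{-n}y$ cannot accumulate at $z$, since the backward iterates of the chosen stable arc become arbitrarily long. Thus $\alpha(y)\subset B$.

\emph{It is saturated by unstable leaves.} If $u(p)\subset U$, then all stable leaves through $u(p)$ meet the same unstable leaves. So do their positive halves, which are their parts on one side of $u(p)$. Hence either all of these halves meet the projection of the lift of $A$, or none does.

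\emph{Sufficiently close points of $B$ lie in one center-unstable plaque.} Otherwise the positive stable ray of one point would cross the plaque of the other, which is contained in $A$.

By the first two properties, $B$ contains a point $x$ that is recurrent for $\psi^u$. By the third, the close returns of $W^u(x)$ lie in the center-unstable plaque of $x$. So $W^u(x)$ meets the local center arc through $x$ at points $x_k\to x$, with $x_k\neq x$. We may assume they all lie on one side of $x$. Apply Lemma~\ref{short} on that side, for negative iterates and with $\delta<r$, and fix $k$ with $x_k\in I'$. For a suitable large $n$, the distinct points $f^{-n}x$ and $f^{-n}x_k$ are joined both by a center arc and by an unstable arc, each shorter than $\delta$. This contradicts the transversality of $E^c$ and $E^u$.
\end{proof}

\subsection{Absence of contraction}

A point of a compact center arc $I$ divides it into two subarcs. Define the \emph{depth} $\dep(I)$ as the maximum, over the points of $I\cap\Lambda$, of the length of the shorter subarc. Set $\dep(I)=0$ if $I$ misses $\Lambda$. We use depth instead of length because, as in Denjoy's example, a gap of $\Lambda$ can have arbitrarily short iterates.

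\begin{lem}\label{neutral}
If $I_k$ are center arcs with $\dep(I_k)\to0$, then $\dep(f^{n_k}I_k)\to0$ for every sequence of integers $n_k$.
\end{lem}

\begin{proof}
Suppose not. We pass to subsequences freely. The arcs $f^{n_k}I_k$ contain subarcs of a fixed length whose midpoints lie in $\Lambda$ and converge. By Lemma~\ref{minimal}, all these subarcs cross five fixed plaques of $\Lambda$ near the limit point. Pull the five crossing points back to $I_k$. The middle one lies within $\dep(I_k)$ of an end of $I_k$. Replace $I_k$ by the subarc from the middle point to the outermost of the five points on that side.

Now $I_k$ has its endpoints in $\Lambda$ and shrinks to a point $x\in\Lambda$, while $f^{n_k}I_k$ converges to a center arc $I$ whose interior meets $\Lambda$. In particular $|n_k|\to\infty$. Exchanging $f$ and $f^{-1}$ if necessary, assume $n_k\to+\infty$. By Lemma~\ref{minimal}, the leaf of some $f^mx$ meets the interior of $I$, at a point $y$. Replacing $I_k$ by $f^mI_k$ and $n_k$ by $n_k-m$, we may take $m=0$. By Proposition~\ref{GPS} there is a point $z\in W^s(x)\cap W^u(y)$. Let $\beta$ be the path formed by the stable arc from $x$ to $z$ and the unstable arc from $z$ to $y$.

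For large $k$, the holonomy of $\Lambda$ along $\beta$ is an increasing map from $I_k\cap\Lambda$ into $f^{n_k}I_k\cap\Lambda$. Followed by $f^{-n_k}$, it is an increasing self-map of the nonempty compact set $I_k\cap\Lambda$, so it has a fixed point $w_k$. Thus $w_k$ is joined to $f^{n_k}w_k$ by a path $\beta_k$ in a leaf, and $\beta_k\to\beta$ uniformly. Let $z_k\in\beta_k$ be the point corresponding to $z$.

Fix $N\geq1$ such that $f^N$ makes the stable arc of $\beta$ much shorter than $r$, and $f^{-N}$ does the same to its unstable arc. For large $k$ we then have
\[
d_{su}(f^Nz_k,f^Nw_k)<\epsilon_0,\qquad d_{su}(f^{n_k-N}w_k,f^{-N}z_k)<\epsilon_0.
\]
The points $f^Nw_k$ and $f^{-N}z_k$, with the times $n_k-2N$ and $2N$, contradict Lemma~\ref{closing}.
\end{proof}

\begin{cor}\label{holonomy}
Let $I_k$ and $I_k'$ be the opposite center sides of a sequence of $cs$-rectangles, or of $cu$-rectangles. If $\dep(I_k)\to0$, then $\dep(I_k')\to0$.
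\end{cor}

\begin{proof}
Choose $n_k\in\Z$ so that $f^{n_k}$ shrinks all the stable (or unstable) paths of the $k$-th rectangle to diameter less than $1/k$. These paths give a homeomorphism $f^{n_k}I_k\to f^{n_k}I_k'$ that preserves membership in $\Lambda$ and moves points by less than $1/k$. By Lemma~\ref{neutral}, $\dep(f^{n_k}I_k)\to0$. Since short center arcs are nearly straight, $\dep(f^{n_k}I_k')\to0$ too. Now apply Lemma~\ref{neutral} with the exponents $-n_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{accessible}}

By Proposition~\ref{cover}, the leaves of $\widetilde\Lambda$ are disjoint graphs over $P$. Fix $p\in P$, and identify the set of these leaves with the closed subset $X=\widetilde\Lambda\cap(\{p\}\times\R)$ of $\R$. The group $\pi_1(M)$ acts on $X$ by increasing bijections.

We claim that an element $\gamma$ with a fixed point in $X$ acts trivially on $X$. Suppose it moves $b\in X$. After replacing $\gamma$ by $\gamma^{-1}$ if necessary, the sequence $\gamma^kb$ is strictly monotone and converges to a fixed point $a\in X$. For $q\in P$, let $I(q)$ be the arc of $\{q\}\times\R$ between the leaves $a$ and $b$. The deck transformation $\gamma^k$ maps $I(\gamma^{-k}p)$ isometrically onto the arc of $\{p\}\times\R$ between $a$ and $\gamma^kb$. Hence $|I(\gamma^{-k}p)|\to0$.

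By Proposition~\ref{GPS} there is a point $q_k\in s(\gamma^{-k}p)\cap u(p)$. Projected to $M$, the arcs $I(\gamma^{-k}p)$ and $I(q_k)$ are opposite sides of a $cs$-rectangle, and $I(q_k)$ and $I(p)$ are opposite sides of a $cu$-rectangle. Applying Corollary~\ref{holonomy} twice gives $\dep(I(p))=0$. But the leaf $\gamma b$ meets the interior of $I(p)$. This proves the claim.

Let $H$ be the kernel of the action on $X$. By the claim, $\pi_1(M)/H$ acts freely on $X$. If $X$ has a largest or a smallest point, this quotient is trivial. Otherwise the action extends affinely over the gaps of $X$ to a free action on $\R$. In either case $\pi_1(M)/H$ is abelian, by H\"older's theorem.

The group $H$ preserves a leaf $F$ of $\widetilde\Lambda$, and so acts on the space of stable leaves of $F$. By Proposition~\ref{GPS}, this space is homeomorphic to $\R$. The action is free, because the stable leaves in $M$ are simply connected. By H\"older's theorem again, $H$ is abelian.

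Thus $\pi_1(M)$ is solvable. Since we passed to a finite cover in Section~\ref{PH}, the fundamental group of the original manifold is virtually solvable. \qed

\end{document}
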